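\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\fdepth}{fdepth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}

\begin{document}

\title{Stanley decompositions and short free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Herzog, Soleyman Jahan and
Yassemi that Gorenstein monomial ideals of codimension 3 satisfy
Stanley's depth inequality. The proof is a single induction on the
minimal free resolution. It also covers Cohen-Macaulay monomial ideals
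of codimension 2, and it extends to those of codimension 3 and type 2.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is Stanley's inequality \cite{St} between the
depth of a monomial quotient and its Stanley depth.

Fix a field $K$ and a monomial ideal $I\subsetneq S=K[x_1,\ldots,x_n]$.
A \emph{Stanley decomposition} of $S/I$ expresses the $K$-span of the
monomials outside $I$ as a finite direct sum $\bigoplus_j u_jK[Z_j]$,
with monomials $u_j$ and sets of variables $Z_j$. The largest value of
$\min_j|Z_j|$ attained by such a decomposition is the \emph{Stanley
depth} $\sdepth S/I$. Following \cite{HSY}, we call $I$ a \emph{Stanley
ideal} when $\sdepth S/I\geq\depth S/I$. Stanley expected this to hold
always, but Duval, Goeckner, Klivans and Martin \cite{DGKM} found a
counterexample.

Herzog, Soleyman Jahan and Yassemi \cite{HSY} established the inequality
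for Cohen-Macaulay ideals of codimension 2 and for Gorenstein ideals of
codimension 3. In the first case they polarize, pass to the Alexander
dual, and use that ideals with a 2-linear resolution have linear
quotients. In the second they reduce, by the structure theorem of Bruns
and Herzog \cite{BH1} and a substitution result for prime filtrations,
to a family of complexes which they shell case by case.

The work closest to ours is that of Nagel and R\"omer
\cite[Theorem 4.2]{NR}, who treat doubly Cohen-Macaulay complexes of
codimension 3 by induction on the link and the deletion of a vertex.
Their argument is for squarefree ideals. It relies on Baclawski's results
on doubly Cohen-Macaulay complexes and, for the deletion, on the
codimension 2 theorem of \cite{HSY}. Ajdani and Soleyman Jahan \cite{AS}
showed that these complexes are vertex decomposable, and Rahmati-Asghar
\cite[Theorem 5.4]{Ra} refined the codimension 2 theorem, again by
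polarization and Alexander duality.

As in \cite{NR}, and in the algorithm of Maclagan and Smith
\cite[Algorithm 3.4]{MS}, we pass from $I$ to $I:x$ and $(I,x)$ for a
variable $x$. Our contribution is to read off $x$ from the end of the
minimal free resolution: \emph{take a variable which divides all shifts
of the last free module}. Setting $x=0$ then shortens the resolution,
which makes up for the lost variable. Such an $x$ obviously exists when
the last module has rank one, and a count of matrix entries produces one
when the resolution has length 2. This is all that is needed, see
Theorem~\ref{main}. We use no structure theorem, polarization, duality or
shelling, and no earlier case of Stanley's inequality. The only outside
input is textbook material on free resolutions, recalled in Section~1.

Section~2 contains the induction and its extension to ideals of type 2.
In the last section we turn to partitionable complexes and give some
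examples.

\section{Prime filtrations and free resolutions}

Multigraded means $\ZZ^n$-graded, and we write multidegrees as monomials.
For a variable $x$, let $\bar S=S/(x)$ be the polynomial ring in the
other variables and let $\bar I$ be the image of $I$ in $\bar S$.

A \emph{prime filtration} of $S/I$ is a chain of monomial ideals
$I=I_0\subset\cdots\subset I_r=S$ in which each $I_j/I_{j-1}$ is
isomorphic, up to a shift of the multigrading, to $S/P_j$ for an ideal
$P_j$ generated by variables. If all $P_j$ can be chosen among the
minimal primes of $I$, then $S/I$ is \emph{clean} \cite{Dr}. As in
\cite{HVZ}, we write $\fdepth S/I$ for the maximum of
$\min_j\dim S/P_j$ over all prime filtrations, and we put
$\fdepth 0=\infty$. The following two inequalities are well known.

\begin{Lemma}\label{glue}
For every variable $x$ one has
\[
\sdepth S/I\ \geq\ \fdepth S/I\ \geq\
\min\{\fdepth S/(I:x),\ \fdepth \bar S/\bar I\}.
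\]
\end{Lemma}

\begin{proof}
In a prime filtration, the monomials of $I_j\setminus I_{j-1}$ are those
of $u_jK[Z_j]$, where $u_j$ is the multidegree of the generator of
$I_j/I_{j-1}$ and $Z_j$ is the set of variables outside $P_j$. This gives
the first inequality. For the second, concatenate prime filtrations of
the outer terms of the exact sequence
\[
0\longrightarrow S/(I:x)\overset{x}{\longrightarrow} S/I
\longrightarrow \bar S/\bar I\longrightarrow 0. \qedhere
\]
\end{proof}

From now on
\[
\FF\colon\quad 0\longrightarrow F_p\longrightarrow\cdots\longrightarrow
F_1\longrightarrow F_0=S
\]
denotes the minimal multigraded free resolution of $S/I$. Thus
$p=\pd S/I$, and $F_i$ has rank $\beta_i(S/I)$. The \emph{shifts} of
$F_i$ are the multidegrees of the elements of a homogeneous basis. By
minimality, each shift of $F_i$ with $i\geq1$ is a proper multiple of a
shift of $F_{i-1}$, and hence is a monomial in $I$. Let $s(I)$ be the sum
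of the total degrees of all shifts in $\FF$, counted with multiplicity.
For the unit ideal we put $s(S)=0$.

We use the following standard facts, see \cite{BH,Ei}.
\begin{enumerate}
\item[(i)] One has $\depth S/I=n-p$. If $S/I$ is Cohen-Macaulay, then $p$
is the codimension of $I$ and $\beta_p(S/I)$ is the type of $S/I$, which
is $1$ when $S/I$ is Gorenstein.
\item[(ii)] The minimal resolution of a module is a direct summand of
each of its multigraded free resolutions.
\item[(iii)] For monomials $u_1,\ldots,u_m$, the kernel of the map
$S^m\to S$, $e_i\mapsto u_i$, is generated by the \emph{Taylor relations}
$(u_{ij}/u_i)e_i-(u_{ij}/u_j)e_j$, where $i<j$ and
$u_{ij}=\lcm(u_i,u_j)$.
\end{enumerate}

The next lemma supplies the induction step. Its proof combines two
familiar operations: the restriction of a resolution to a set of
multidegrees, as in \cite{HHZ}, and the passage to $I:x$, which is known
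not to lower the depth \cite[Lemma 4.1]{CHHKTT}.

\begin{Lemma}\label{split}
Suppose that $p\geq1$ and that the variable $x$ divides all shifts of
$F_p$. Then
\begin{enumerate}
\item[(a)] $\beta_i(S/(I:x))\leq\beta_i(S/I)$ for all $i$, and
$s(I:x)<s(I)$;
\item[(b)] $\pd_{\bar S}\bar S/\bar I\leq p-1$, and $s(\bar I)<s(I)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The homogeneous elements of $\FF$ whose multidegree is divisible by $x$
span a subcomplex $\GG$ of $S$-modules. In each multidegree, one of $\GG$
and $\FF/\GG$ agrees with $\FF$ and the other is zero. Hence $\GG$
resolves $(I,x)/I$, which is $S/(I:x)$ with all multidegrees multiplied
by $x$, and $\FF/\GG$ resolves $\bar S/\bar I$.

Let $e$ be a basis element of $\FF$ with shift $w$. If $x\mid w$, then
$Se\subset\GG$. If $x\nmid w$, then $Se\cap\GG=Sxe$, and $Se/Sxe$ is free
of rank one over $\bar S$. So $S/(I:x)$ has an $S$-free resolution with
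the same ranks as $\FF$, in which each shift $w$ is replaced by
$w/\gcd(w,x)$. Likewise $\bar S/\bar I$ has an $\bar S$-free resolution
in which only the shifts not divisible by $x$ remain. In the former the
shifts of $F_p$ have dropped in degree, and in the latter they have
disappeared. Now apply (ii).
\end{proof}

For $p=2$ a suitable variable always exists. It comes from a leaf of the
relation tree introduced in \cite[Remark 6.3]{BH1} and studied in
\cite{HHZ,Na}. The count which locates the leaf also occurs in \cite{Ta}.

\begin{Lemma}\label{leaf}
If $p=2$, then some variable divides all shifts of $F_2$.
\end{Lemma}

\begin{proof}
Let $u_1,\ldots,u_m$ be the minimal monomial generators of $I$; here
$m\geq2$. Their relation module $F_2\subset F_1=S^m$ is free of rank
$m-1$. By (iii) and Nakayama's lemma it has a basis of $m-1$ Taylor
relations, so its shifts are among the $u_{ij}$.

These relations have $2m-2$ nonzero coordinates in total. Hence some
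$e_i$, say $e_1$, occurs in at most one of them. As
$u_2e_1-u_1e_2\in F_2$, it occurs in exactly one. Its coefficient there
is a monomial $a$, and $a\neq1$ by minimality. The first coordinate of
every element of $F_2$ is then a multiple of $a$. Applied to
$u_ke_1-u_1e_k$, this shows that $a\mid u_k$ for all $k\geq2$. Therefore
any variable dividing $a$ divides all $u_{ij}$.
\end{proof}

\section{Gorenstein ideals of codimension 3}

Our aim is the following result, which is \cite[Theorem 2.1]{HSY}
together with the cleanness obtained in the proof given there.

\begin{Theorem}\label{gorenstein}
If $I\subset S$ is a monomial ideal of codimension $3$ and $S/I$ is
Gorenstein, then $I$ is a Stanley ideal and $S/I$ is clean.
\end{Theorem}

By (i), such an ideal has $p=3$ and $\beta_3(S/I)=1$. Theorem
\ref{gorenstein} is therefore a special case of the next statement, whose
hypothesis is better suited to induction.

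\begin{Theorem}\label{main}
Let $I\subsetneq S$ be a monomial ideal with $\pd S/I\leq3$ and
$\beta_3(S/I)\leq1$. Then
\[
\sdepth S/I\geq\fdepth S/I\geq\depth S/I.
\]
If in addition $S/I$ is Cohen-Macaulay, then it is clean.
\end{Theorem}

\begin{proof}
By Lemma \ref{glue} and (i), the inequalities follow once we show that
$\fdepth S/I\geq n-p$. We use induction on $s(I)$, for all $n$ at once.
If $p=0$, then $I=0$ and the filtration $0\subset S$ will do.

Let $p\geq1$. Some variable $x$ divides all shifts of $F_p$. For $p=2$
this is Lemma~\ref{leaf}. For $p=1$ and $p=3$ the module $F_p$ has rank
one, and its only shift is different from $1$. By Lemma \ref{split}, the
induction hypothesis applies to $\bar I$, and also to $I:x$ unless
$I:x=S$. In either case we obtain
\[
\fdepth S/(I:x)\geq n-p \qquad\text{and}\qquad
\fdepth\bar S/\bar I\geq(n-1)-(p-1)=n-p.
\]
Lemma \ref{glue} now gives $\fdepth S/I\geq n-p$.

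Finally, let $S/I$ be Cohen-Macaulay. Each prime $P_j$ in the filtration
just constructed contains $I$ and satisfies
$\dim S/P_j\geq\depth S/I=\dim S/I$. So it is a minimal prime of $I$.
\end{proof}

The case $p\leq2$ of the theorem contains \cite[Proposition 1.4]{HSY}.

\begin{Corollary}\label{codim2}
Let $I$ be a monomial ideal of codimension at most $2$ with $S/I$
Cohen-Macaulay. Then $I$ is a Stanley ideal and $S/I$ is clean.
\end{Corollary}

One more observation, not needed above, allows us to relax the bound
on $\beta_3$.

\begin{Proposition}\label{type2}
Theorem \ref{main} remains true if $\beta_3(S/I)\leq1$ is replaced by
$\beta_3(S/I)\leq2$. In particular, Cohen-Macaulay monomial ideals of
codimension $3$ and type $2$ are Stanley ideals with clean quotient.
\end{Proposition}

\begin{proof}
The same induction works, provided that any two shifts $w,w'$ of $F_3$
have a variable in common. Since $w'\in I$, multiplication by $w'$ on
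$\FF$ lifts the zero map of $S/I$. It therefore equals
$\partial h+h\partial$, where $\partial$ is the differential and $h$ is
an $S$-linear homotopy. Let $e\in F_3$ be a basis element with shift $w$.
As $F_4=0$, we have $w'e=h(\partial e)$. Comparing coefficients of $e$,
we see that $w'$ lies in the ideal generated by the coordinates of
$\partial e$. By homogeneity and minimality, the nonzero coordinates are
scalar multiples of monomials $\neq1$ which divide $w$. One of these
monomials must divide $w'$.
\end{proof}

\section{Partitions of simplicial complexes}

Let $\Delta$ be a simplicial complex on $\{1,\ldots,n\}$ with
Stanley-Reisner ring $K[\Delta]=S/I_\Delta$. For faces $A\subseteq B$,
the \emph{interval} $[A,B]$ consists of all $C$ with
$A\subseteq C\subseteq B$. The complex is \emph{partitionable} if it is a
disjoint union of intervals whose upper ends are facets. We abbreviate
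$x_A=\prod_{i\in A}x_i$ and $Z_A=\{x_i: i\in A\}$.

The link with Stanley depth is due to Herzog, Soleyman Jahan and Yassemi
\cite[Theorem 3.3 and Corollary 3.5]{HSY}. For completeness we include a
condensed form of their argument.

\begin{Proposition}\label{intervals}
One has $\sdepth K[\Delta]\geq k$ if and only if $\Delta$ is a disjoint
union of intervals $[A,B]$ with $|B|\geq k$. In particular, a
Cohen-Macaulay complex $\Delta$ is partitionable if and only if
$I_\Delta$ is a Stanley ideal.
\end{Proposition}

\begin{proof}
The monomials with support in $[A,B]$ are exactly those of $x_AK[Z_B]$,
so a partition yields a Stanley decomposition. Conversely, consider the
squarefree monomials in a summand $uK[Z_B]$ of a Stanley decomposition.
There are none unless $u=x_A$ for some $A$, and then they are the $x_C$
with $C\in[A,A\cup B]$. These intervals partition $\Delta$, and
$|A\cup B|\geq|B|$. For the last assertion, note that the facets of a
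Cohen-Macaulay complex are its faces with at least $\depth K[\Delta]$
elements.
\end{proof}

\begin{Corollary}\label{complexes}
Let $K[\Delta]$ be Cohen-Macaulay, either of codimension at most $2$, or
of codimension $3$ and type at most $2$. Then $\Delta$ is partitionable.
\end{Corollary}

\begin{proof}
Combine Proposition \ref{intervals} with Corollary \ref{codim2} and
Proposition \ref{type2}.
\end{proof}

These complexes are even shellable, because by a theorem of Dress
\cite{Dr} a complex is shellable precisely when its Stanley-Reisner ring
is clean. We end with three examples, which show how the induction runs
and how far it reaches.

\begin{Example}[The pentagon]
Let $I=(x_1x_3,x_1x_4,x_2x_4,x_2x_5,x_3x_5)$. The only shift of $F_3$ is
$x_1\cdots x_5$, so we may take $x=x_5$. Then
\[
I:x_5=(x_2,x_3,x_1x_4),\qquad \bar I=(x_1x_3,x_1x_4,x_2x_4).
\]
Continuing with $x_1$ for the first ideal, and with $x_4$ and then $x_3$
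for the second, we arrive at the Stanley decomposition
\[
x_1x_5K[x_1,x_5]\oplus x_5K[x_4,x_5]\oplus x_4K[x_3,x_4]
\oplus x_3K[x_2,x_3]\oplus K[x_1,x_2].
\]
\end{Example}

\begin{Example}[Two disjoint edges]
For $I=(x_1,x_2)\cap(x_3,x_4)$ the Betti numbers of $S/I$ are $1,4,4,1$.
Thus Theorem \ref{main} applies, although $S/I$ is neither Cohen-Macaulay
nor clean.
\end{Example}

\begin{Example}[The projective plane]
Let $\Delta$ be the six-vertex triangulation of the real projective
plane, and let $\operatorname{char}K\neq2$. Then $K[\Delta]$ is
Cohen-Macaulay of codimension $3$ with Betti numbers $1,10,15,6$, and
$\Delta$ is not shellable, see \cite[Section 5.3]{BH}. By the theorem of
Dress, $K[\Delta]$ is not clean, and so
$\fdepth K[\Delta]<\depth K[\Delta]$. Hence the assertion about $\fdepth$
in Theorem~\ref{main} requires some bound on $\beta_3$.
\end{Example}

\end{document}
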